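# Separatrix splitting at the 1:3 resonance: Gevrey asymptotics and non-vanishing of the Stokes constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moutsinas proved an asymptotic formula for the splitting of separatrices near the 1:3 resonance of an area-preserving map, assuming that a Stokes constant θ is non-zero. We describe every harmonic of the splitting without this assumption. We show that the expansions are Gevrey-1, which gives an exponentially small remainder. We prove that θ vanishes only in codimension two, and that transversality can fail only in infinite codimension. We also prove that θ ≠ 0 for the Hénon map, and that the separatrices cross in every generic unfolding of a resonant polynomial automorphism.

## 1. Introduction

### 1.1 Setting

Let $\omega=dx\wedge dy$. A *resonant map* is a real-analytic area-preserving germ $g_0$ fixing $0$, with multipliers $e^{\pm2\pi i/3}$, such that the quadratic part of $g_0^3-\mathrm{id}$ is non-zero. A *generic unfolding* of $g_0$ is a real-analytic family $g_\mu$ of area-preserving maps fixing $0$, with multipliers $e^{\pm i\nu(\mu)}$ and $\nu'(0)\neq0$. We write $G=g_\mu^3$.

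For small $\mu\ne0$ there is a unique 3-cycle near $0$. Its multipliers are $e^{\pm\varepsilon}$, where $\varepsilon(\mu)$ is analytic and $\varepsilon(0)=0\ne\varepsilon'(0)$. We use the signed number $\varepsilon$ as the parameter.

The separatrices of the cycle run along the sides of a small triangle. Parametrise the stable and unstable separatrices along one side by solutions $W^\pm$ of $W(\tau+1)=G(W(\tau))$ that are holomorphic functions of $e^{\mp|\varepsilon|\tau}$. The orbits of the intersection points of these two arcs are the *primary homoclinic orbits* (§4.3 specifies the arcs). At such a point the *homoclinic invariant* is $\Omega=\omega(\dot W^+,\dot W^-)$.

At $\varepsilon=0$ the same equation has real-analytic solutions $Z^\pm(t)$ in sectors around $\pm\infty$. They share an asymptotic series that starts at order $1/t$. The *Stokes constant* is
$$\theta=\lim_{\operatorname{Im}t\to-\infty}e^{2\pi it}\,\omega(Z^+-Z^-,\dot Z^-).$$
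It is defined up to a factor of modulus one.

### 1.2 Previous results

Arnold [1] conjectured that these separatrices generically intersect transversally. Gelfreich [8] announced the leading term of $\Omega$. The best result I know for this resonance is the following.

**Theorem (Moutsinas [16]).** *If $\theta\neq0$, there are exactly two primary homoclinic orbits for small $\varepsilon\neq0$. On either side of the resonance, for each fixed $M$,*
$$\Omega=\pm\Big(\sum_{k\le M}\vartheta_k|\varepsilon|^k+O(|\varepsilon|^{M+1})\Big)e^{-2\pi^2/|\varepsilon|},\qquad\vartheta_0=4\pi|\theta|.$$

That paper leaves the generic non-vanishing of $\theta$ as a conjecture, and does not verify $\theta\neq0$ for any map. Related results concern other problems:

- At the 1:1 resonance, the analogous expansion is due to Gelfreich and Brännström [9]. Non-vanishing for the Hénon map there is due to Gelfreich and Sauzin [10].
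- The recent theorem of Baldomá, Gil-Rams and Martín [3] on generalized standard maps assumes a non-zero Stokes constant.
- Other Stokes constants have been shown to be non-zero, generically or in examples, in [2, 6, 13, 14].
- Gevrey-1 growth of splitting expansions was observed numerically for other maps [4, 11].

To my knowledge, none of the following four theorems has been proved before.

### 1.3 New results

**Theorem A.** *Let $g_\mu$ be any generic unfolding. There are $c>0$ and formal series $\hat\theta_m=\sum_k\theta_{m,k}\varepsilon^k$, $m\geq1$, with $|\theta_{m,k}|\le C_m^{k+1}k!$ and $\theta_{1,0}=\theta$, such that the following hold.*

1. *Fix $m_*\ge1$. For small $\varepsilon\neq0$ there is a real-analytic function $\Theta(\tau)=\sum_{m\in\mathbb Z}a_me^{-2\pi im\tau}$ whose real zeros modulo 1 correspond bijectively to the primary homoclinic orbits, with $\Omega=\Theta'(\tau)(1+O(e^{-c/|\varepsilon|}))$. For $1\le m\le m_*$ and all $M\ge0$,*
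$$\Big|e^{2\pi^2m/|\varepsilon|}a_m-\sum_{k<M}\theta_{m,k}\varepsilon^k\Big|\le C^{M+1}M!\,|\varepsilon|^M .$$
2. *If $\hat\theta_1$ is not the zero series, then for all small $\varepsilon\ne0$ there are exactly two primary homoclinic orbits. Both are transversal, and for all $M\geq0$*
$$\Omega_\pm=\pm4\pi e^{-2\pi^2/|\varepsilon|}\Big(\Big|\sum_{k<M}\theta_{1,k}\varepsilon^k\Big|+R_\pm\Big),\qquad|R_\pm|\le C^{M+1}M!\,|\varepsilon|^M.$$
3. *If $\hat\theta_m$ is not the zero series, then for all small $\varepsilon\neq0$ the separatrices cross, and there are between $2$ and $2m$ primary homoclinic orbits.*

The constant $C$ and the range of $\varepsilon$ do not depend on $M$. Taking $M=\lfloor1/(2C|\varepsilon|)\rfloor$ therefore makes $R_\pm$ exponentially small. Part 2 with $\theta\neq0$ and $M$ fixed gives the theorem of [16].

**Theorem B.** *Let $g_0$ be a resonant map. In suitable linear symplectic coordinates put*
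$$S_s(x,y)=\big(x+ns_1y^{n-1}+(n+1)s_2y^n,\;y\big).$$

1. *For every large $n$, the map $\mathbb R^2\ni s\mapsto\theta(S_s\circ g_0)\in\mathbb C$ is a local real-analytic diffeomorphism at $0$.*
2. *Among resonant maps holomorphic on a fixed complex ball, with the topology of locally uniform convergence, the set $\{\theta\ne0\}$ is open and dense.*
3. *For each $k$, every generic unfolding has an analytic deformation with $2(k+1)$ real parameters on which $(\theta_{1,0},\dots,\theta_{1,k})\in\mathbb C^{k+1}$ are local coordinates.*

This proves Arnold's conjecture for area-preserving maps at this resonance. By part 3, the hypothesis of Theorem A(2) fails only in infinite codimension.

**Theorem C.** *Let $f(v)=v^2+\sum_{k\ge1}f_kv^{4k+2}$ be convergent, with all $f_k\ge0$. Then $g_0(u,v)=(v,-u-v+f(v))$ is a resonant map with $\theta\ne0$.*

The case $f=v^2$ is the Hénon map. Every quadratic resonant map is linearly conjugate to it [15], so Theorem A(2) applies to all generic unfoldings of quadratic maps.

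**Theorem D.** *If a resonant map extends to a holomorphic automorphism of $\mathbb C^2$, then $\theta_{m,0}\ne0$ for some $m$. Hence Theorem A(3) applies to each of its generic unfoldings.*

Theorem D gives crossing of the separatrices. It does not assert transversality.

### 1.4 Method

No result of [16] is used, and neither is complex matching. At each scale $1/J$ we compute a Fourier coefficient of the change of an almost conserved energy. Consecutive scales give exponentially close answers, and this yields the Gevrey expansion.

Several ingredients are borrowed:

- periodic splitting functions in complex strips, from Lazutkin (see [5, 7]);
- exponentially accurate truncation, from Neishtadt [17];
- interpolation by finite differences, as in [12];
- positivity of Borel transforms, from [10], which we replace by an invariant family of sectors;
- Ushiki's use of Liouville's theorem [18].

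## 2. Formal series and their truncations

Put $X_H=(H_y,-H_x)$, so that $dH=\omega(X_H,\cdot)$, and write $z=(x,y)$. The symbol $O_k$ denotes terms of order at least $k$ in all variables, including the parameter. We use maximum norms.

### 2.1 Coordinates

Choose linear symplectic coordinates in which $Dg_0(0)$ is a rotation. Then $G-\mathrm{id}=O_2$, and its quadratic part is Hamiltonian. Since $G$ commutes with $g$, after a rotation this Hamiltonian is
$$a\mu(x^2+y^2)+b(x^3-3xy^2),\qquad ab\ne0.$$

Small fixed points of $G$ are $O(\mu)$. After scaling $z$ by $\mu$, the implicit function theorem shows that they consist of $0$ and three saddles depending analytically on $\mu$. The saddles form a 3-cycle of $g$.

Substitute $(x,y)\to(\frac{a\mu}{3b}-3bx,-\frac y{3b})$. Up to a function of $\mu$, the Hamiltonian becomes $x(y^2-3a^2\mu^2)+x^2\cdot(\text{linear form})$. In particular we can take $\varepsilon=2\sqrt3a\mu+O(\mu^2)$. A further affine symplectic change, analytic in $\varepsilon$ and equal to the identity at $\varepsilon=0$, puts two of the saddles exactly at $p_\pm=(0,\pm\varepsilon/2)$. Now
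$$G=\mathrm{id}+X_h+O_3,\qquad h=xq+x^2(c_1x+c_2\varepsilon),\qquad q=y^2-\varepsilon^2/4.\tag{1}$$
Let $\varphi^s$ be the flow of $\dot y=-q$.

### 2.2 Gevrey series

Call a formal series in variables $w$ *Gevrey* if its homogeneous part of degree $k$ is bounded by $C^{k+1}k!\,|w|^k$. For small $r>0$, its Taylor polynomials of degree $k$ are bounded on $|w|\le r/k$ uniformly in $k$. So are their derivatives of any fixed order. Conversely, suppose that for every $k\geq1$ some holomorphic function bounded by $C^k$ on $|w|\le r/k$ has the same $k$-jet as a given series. Then the series is Gevrey, by Cauchy's inequality.

Applying this criterion to Taylor polynomials shows that Gevrey series are closed under products, composition and the implicit function theorem. They are clearly closed under differentiation, integration and exact division by a linear form.

**Proposition 1.** *There are real Gevrey series $\hat H(z,\varepsilon)=h+O_4$ and $\hat K(y,\varepsilon)=(O_2,\;y+O_3)$ such that $\hat K(\pm\varepsilon/2,\varepsilon)=p_\pm$ and*
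$$\hat H\circ G=\hat H,\quad G\circ\hat K=\hat K\circ\varphi^1,\quad\hat H\circ\hat K=0,\quad X_{\hat H}\circ\hat K=-q\,\partial_y\hat K.\tag{2}$$

*Proof.* The operator $\Delta f=f\circ G-f$ raises order. Hence $G$ is the time-one map of the formal vector field $\hat X=\sum_{j\geq1}(-1)^{j-1}\Delta^jz/j$. For small $r$, the first $k$ iterates of $G$ are bounded by 1 on $|(z,\varepsilon)|\le r/k$. There the sum over $j\le k$ is bounded by $2^{k+1}$, and it has the same $k$-jet as $\hat X$. So $\hat X$ is Gevrey.

The coefficients of the formal flow are polynomials in time. At integer times the flow preserves $\omega$, fixes $p_\pm$ and commutes with $g$, so it does so at all times. Thus $\hat X=X_{\hat H}$, and $p_\pm$ are critical points of $\hat H$. The series $\hat H\circ g-\hat H$ depends only on $\varepsilon$, and it is zero because $g$ has a fixed point. We can therefore normalise $\hat H(p_+)=\hat H(p_-)=0$. It follows that
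$$\hat H=A(y,\varepsilon)q^2+B(y,\varepsilon)xq+C(x,y,\varepsilon)x^2,\qquad B(0)=1,\quad C(0)=0.$$

Solve $A+Bu+u^2C(qu,y,\varepsilon)=0$ for $u(y,\varepsilon)$ by the implicit function theorem, and put $\Gamma=(qu,y)$. Then $\hat H\circ\Gamma=0$ and $\hat H_x\circ\Gamma=qv$, where $v(0)=1$. Hence
$$X_{\hat H}\circ\Gamma=-qv\,\partial_y\Gamma.$$
Differentiating at $y=\pm\varepsilon/2$ shows that $e^{\mp\varepsilon v(\pm\varepsilon/2,\varepsilon)}$ is a multiplier of $p_\pm$. So $v(\pm\varepsilon/2,\varepsilon)=1$, and we can write $1/v=1+q\,\partial_yk$ with $k(0,\varepsilon)=0$.

Put $\zeta(y)=\varphi^{-k(y,\varepsilon)}(y)=y+O_3$. Then
$$\partial_y\zeta=q(\zeta)\,(1/q+\partial_yk)=q(\zeta)/(qv).$$
So $\zeta$ conjugates $\dot y=-qv$ to $\dot y=-q$, and it fixes $\pm\varepsilon/2$. Take $\hat K=\Gamma\circ\zeta^{-1}$. Every operation used preserves the Gevrey class. ∎

### 2.3 Truncation

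Fix a small $\gamma\in(0,1)$. For a large integer $J$, let $H_J,K_J$ be the Taylor polynomials of $\hat H,\hat K$ of degree $\lfloor\gamma J\rfloor$. On the polydisc of radius $50/J$, they and their derivatives of each fixed order are bounded uniformly in $J$. By homogeneity, $K_J(\pm\varepsilon/2,\varepsilon)=p_\pm$.

Write $u\simeq v$ if $u-v=O(J^N2^{-\gamma J})$ for some $N$. Put $c=\gamma/2$, so that $u\simeq v$ implies $u-v=O(e^{-cJ})$. **The implied constants may depend on later choices, but $\gamma$ and $c$ do not.**

If $H_J,K_J$ are substituted in (2), the errors are bounded on the polydisc of radius $40/J$ and vanish to order $\lfloor\gamma J\rfloor$ at the origin. By the Schwarz lemma, on the polydisc of radius $20/J$,
$$\begin{gathered}H_J\circ G\simeq H_J,\quad G\circ K_J\simeq K_J\circ\varphi^1,\quad H_J\circ K_J\simeq0,\\ X_{H_J}\circ K_J\simeq-q\,\partial_yK_J,\quad H_{J+1}\simeq H_J,\quad K_{J+1}\simeq K_J.\end{gathered}\tag{3}$$

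**Lemma 2.** *Fix $A>0$ and let $J$ be large. Suppose $|\varepsilon|\le A/J$ and $n\le AJ$. Let $z_0,\dots,z_n$ satisfy $|z_j|\le A/J$ and $|z_{j+1}-G(z_j)|\le d\le AJ^{-3}$. If $|z-z_0|\le AJ^{-2}$, then*
$$|G^j(z)-z_j|\le C_A(|z-z_0|+Jd)\qquad(0\le j\le n).$$
*The same holds for $G^{-1}$.*

*Proof.* By (1), $\|DG^{\pm1}\|\le1+O(1/J)$ on $|z|\le2A/J$. Induct on $j$. The error remains $O(J^{-2})$, so the orbit stays in this ball. ∎

## 3. The series $\hat\theta_m$

The function $y_\varepsilon(t)=\frac\varepsilon2\coth\frac{\varepsilon t}2$, with $y_0(t)=1/t$, solves $\dot y=-q$. For $t\ne0$ and $|\varepsilon t|\le3$, it is holomorphic in $(t,\varepsilon)$ and satisfies $|y_\varepsilon(t)|\le2/|t|$. Define
$$V_J(t)=K_J(y_\varepsilon(t),\varepsilon),\qquad\Theta_J(t,\varepsilon)=H_J\big(G^{2J}(V_J(t-J))\big).$$

Fix any small $\kappa>0$, and consider complex $\varepsilon,t$ with
$$|\varepsilon|\le2/J,\qquad|\operatorname{Re}t|\le4,\qquad\kappa J/2\le-\operatorname{Im}t\le J/4.\tag{4}$$
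The points $(0,y_\varepsilon(t+j))$, $|j|\le J+2$, have norm at most $4/(\kappa J)$. By (1) they satisfy Lemma 2 with $d=O(J^{-3})$. Therefore $\Theta_J$ is holomorphic on (4), and its defining orbit starts and ends in $|z|\le3/J$.

Applied to this orbit with $d=0$, Lemma 2 shows that small changes of the initial point are amplified by at most a constant depending on $\kappa$. Using (3) at the two ends of the orbit only, we obtain
$$\Theta_J(t+1,\varepsilon)\simeq\Theta_J(t,\varepsilon),\qquad\Theta_{J+1}(t,\varepsilon)\simeq\Theta_J(t,\varepsilon).\tag{5}$$
Indeed, each of these quantities is $\simeq H_J(G^{2J+1}(V_J(t-J)))$.

For $m\ge1$ put $\kappa_m=c/(8\pi m)$ and
$$T_{m,J}(\varepsilon)=\int_{-i\kappa_mJ}^{1-i\kappa_mJ}e^{2\pi imt}\,\Theta_J(t,\varepsilon)\,dt .$$
On and between the segments for $J$ and $J+1$ we have $|e^{2\pi imt}|=O(e^{cJ/4})$. So Cauchy's theorem and (5) give
$$T_{m,J+1}-T_{m,J}=O(e^{-cJ/2})\qquad\text{on }|\varepsilon|\le2/(J+1).\tag{6}$$

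**Lemma 3.** *As $J\to\infty$, the Taylor coefficients of $T_{m,J}$ converge to numbers $\theta_{m,k}$ with $|\theta_{m,k}|\le C^{k+1}k!$. For small $\varepsilon\neq0$, $J=\lfloor1/|\varepsilon|\rfloor$ and all $M\ge0$,*
$$\Big|T_{m,J}(\varepsilon)-\sum_{k<M}\theta_{m,k}\varepsilon^k\Big|\le C^{M+1}M!\,|\varepsilon|^M.$$

*Proof.* Fix a large $J_0$. Put $d_{J_0}=T_{m,J_0}$, and $d_j=T_{m,j}-T_{m,j-1}$ for $j>J_0$. By (6), the $k$-th Taylor coefficient of $d_j$ is at most $C_0e^{-cj/2}(j/2)^k$ in modulus. The first claim follows from
$$\sum_je^{-cj/2}j^k\le C_1^{k+1}k!.$$

For $j\le J$, the Taylor remainder of $d_j$ of order $M$ is at most $2C_0e^{-cj/2}(j|\varepsilon|)^M$. For $j>J$ we have $j|\varepsilon|>1$, so the Taylor polynomial of $d_j$ of degree less than $M$ obeys the same bound. Sum over $j$. ∎

## 4. Proof of Theorem A

The identity $\theta_{1,0}=\theta$ is proved in §5. All the constructions above commute with $\varepsilon\mapsto-\varepsilon$, so we assume $\varepsilon>0$. Put
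$$J=\lfloor1/\varepsilon\rfloor,\qquad\kappa=\kappa_{m_*},\qquad B=\pi/\varepsilon-\kappa J/2,$$
$$U(\tau)=V_J(\tau-i\pi/\varepsilon)=K_J\big(\tfrac\varepsilon2\tanh\tfrac{\varepsilon\tau}2,\varepsilon\big).$$

### 4.1 Two lemmas

**Lemma 4.** *There are real-analytic solutions $W^\pm$ of $W(\tau+1)=G(W(\tau))$ that are holomorphic in $w=e^{\mp\varepsilon\tau}$ for $|w|\le0.6$, equal $p_\pm$ at $w=0$, and satisfy $W^\pm\simeq U$ on this disc.*

*Proof.* We treat $W^-$; for $W^+$ use $G^{-1}$. As a function of $w$, $U=p_-+O(\varepsilon|w|)$. Put $(\mathcal GW)(w)=G(W(e^{-\varepsilon}w))$. By (3), $\mathcal GU\simeq U$.

By (1), normalised eigenvectors of $DG(p_-)$ converge to a basis as $\varepsilon\to0$. Use the maximum norm in the eigenbasis. Differentiating $\mathcal GU\simeq U$ at $w=0$ shows that the stable component of $\partial_wU(0)$ is $\simeq0$. Subtract $w$ times this component from $U$ to obtain $\tilde U\simeq U$. Then $\mathcal G\tilde U-\tilde U$ is $\simeq0$ and vanishes to second order at $0$.

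Put $\|f\|=\sup_{|w|\le\eta}|f(w)|/|w|^2$, and consider the ball $\|W-\tilde U\|\le\varepsilon$. For small fixed $\eta$, on this ball
$$\|DG(W)\|\le e^\varepsilon+C\eta\varepsilon\le e^{3\varepsilon/2}.$$
So $\mathcal G$ contracts by the factor $e^{3\varepsilon/2}e^{-2\varepsilon}=e^{-\varepsilon/2}$, and it has a fixed point $W^-\simeq\tilde U$. Extend $W^-$ to $|w|\le0.6$ by $O(J)$ iterations, using (3) and Lemma 2. ∎

Continue $W^\pm$ by iteration. Lemma 2 gives
$$W^\pm(\tau)=\big(0,\tfrac\varepsilon2\tanh\tfrac{\varepsilon\tau}2\big)+O(\varepsilon^2)\qquad(|\operatorname{Im}\tau|\le B,\ \mp\operatorname{Re}\tau\le3J).\tag{7}$$
For $|\operatorname{Im}\tau|\le1$, the estimates (3) apply along the whole orbit, so $W^\pm\simeq U$ there. By Cauchy's inequality and (3), for real $\tau=J+O(1)$,
$$W^\pm\simeq U,\qquad\dot W^\pm\simeq X_{H_J}(U).\tag{8}$$

**Lemma 5.** *Let $r$ be holomorphic for $|\operatorname{Re}t|\le3$ and $\operatorname{Im}t\in I$, where $I$ is an interval or a half-line. Suppose that $\rho(v)=\sup_{|\operatorname{Im}s-v|\le1}|r(s)|$ is integrable on $I$. On the subdomain $|\operatorname{Re}t|\le2$, $\operatorname{dist}(\operatorname{Im}t,\partial I)\ge1$, the equation $\ell(t+1)-\ell(t)=r(t)$ has a holomorphic solution with*
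$$|\ell(t)|\le C\int_I\rho(v)\min\big(1,e^{2\pi(\operatorname{Im}t-v)}\big)\,dv,$$
*where $C$ is an absolute constant.*

*Proof.* Put
$$\ell(t)=\int\frac{r(s)\,ds}{1-e^{2\pi i(t-s)}}.$$
The path runs upwards along $iI$, with a rectangular detour through $t-\frac12$ between the heights $\operatorname{Im}t\pm1$. It stays at distance at least $\frac12$ from the poles, which gives the bound. The paths for $t+1$ and $t$ differ by a positive loop around $s=t$, which gives the equation. ∎

### 4.2 An exactly periodic splitting function

Let $w(y)=(\frac\varepsilon2-y)/(\frac\varepsilon2+y)$. By Lemma 4 and Rouché's theorem, the local stable manifold of $p_+$ is a graph $x=\chi(y)=O(\varepsilon^2)$ over the disc $|w(y)|\le\frac12$. Define
$$F(x,y)=H_J(x,y)-H_J(\chi(y),y),\qquad D=\{|x|\le\varepsilon^{3/2},\ 0.3\le|w(y)|\le0.45\}.$$
On $D$ we have $|q|\asymp\varepsilon^2$ and $\partial_xH_J=q+O(\varepsilon^{5/2})$. Hence
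$$F=(x-\chi(y))\,q\,(1+O(\varepsilon^{1/2})).$$

By (3) and Lemma 4, $F\simeq H_J$, and so $F\circ G-F\simeq0$ on $D$. This difference vanishes on the graph, since the graph is invariant. The maximum principle in $x$ then gives $F\circ G/F\simeq1$ on $D$.

For $|\operatorname{Re}\tau|\le4$ and $|\operatorname{Im}\tau|\le B$, the point $W^-(\tau+J)$ lies in $D$, because (7) gives $|w(y)|=e^{-1}+o(1)$ there. Put $S(\tau)=F(W^-(\tau+J))$. Then
$$S(\tau+1)=e^{r(\tau)}S(\tau),$$
where $r$ is real-analytic and $r\simeq0$. Lemma 5 gives $\ell\simeq0$ with $\ell(\tau+1)-\ell(\tau)=r(\tau)$. Averaging with $\overline{\ell(\bar\tau)}$ makes $\ell$ real-analytic.

Define $\Theta=e^{-\ell}S$. This function is 1-periodic and bounded by 1 on $|\operatorname{Im}\tau|\le B-1$. Since $W^-(\tau-J)\simeq U(\tau-J)$, Lemma 2 gives $\Theta(t+i\pi/\varepsilon)\simeq\Theta_J(t,\varepsilon)$ on the segments defining $T_{m,J}$ for $m\le m_*$. Computing the Fourier coefficients on these segments yields
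$$a_m=e^{-2\pi^2m/\varepsilon}\big(T_{m,J}(\varepsilon)+O(e^{-cJ/2})\big)\qquad(1\le m\le m_*).$$
Lemma 3 and the inequality $e^{-c/(2\varepsilon)}\le M!\,(2\varepsilon/c)^M$ now give the estimate in part 1.

For the remaining harmonics, use $|a_m|\le e^{-2\pi|m|(B-1)}$ and $\pi\kappa(m_*+1)\le\frac14$. These give
$$\sum_{|m|>m_*}a_me^{-2\pi im\tau}=O\big(e^{-(2\pi^2m_*+19)/\varepsilon}\big)\qquad(|\operatorname{Im}\tau|\le1).\tag{9}$$

### 4.3 Zeros and the homoclinic invariant

The arcs in the definition of primary orbits are $W^-((-\infty,2/\varepsilon])$ and $W^+([-2/\varepsilon,\infty))$. By (7), a common point $W^-(\tau)=W^+(\sigma)$ has $\sigma-\tau=O(1)$. So its orbit contains a point $W^-(\tau_0+J)$ on the graph of $\chi$, with $\tau_0\in[0,1)$. The number $\tau_0$ is unique, because $W^-$ is injective on the real arc and $g$ permutes the three saddles cyclically. Conversely, each such point of the graph gives a primary orbit. These $\tau_0$ are exactly the zeros of $\Theta$ in $[0,1)$.

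At such a point, the covectors $dF$ and $\omega(\dot W^+,\cdot)$ both annihilate $\dot W^+$, so they are proportional. Their values on $(1,0)$ are $\partial_xH_J$ and $-\dot y^+$, where $y^+$ is the second component of $W^+$. By (8) the ratio of these values is $\simeq1$. Hence
$$\Theta'(\tau_0)=e^{-\ell}dF(\dot W^-)=\Omega\,(1+O(e^{-cJ})).$$
This proves part 1.

### 4.4 The mean value

Let $\|\Theta\|$ be the maximum of $|\Theta|$ on $\mathbb R$. By (3) and (8), $\|\Theta\|\simeq0$. We claim that
$$a_0=O(e^{-cJ})\,\|\Theta\|.\tag{10}$$

Let $\lambda=x\,dy$, and write $g^*\lambda-\lambda=d\Phi$. Then
$$G^*\lambda-\lambda=d(\Phi+\Phi\circ g+\Phi\circ g^2).$$
The function in parentheses takes equal values at $p_\pm$, because they belong to the same 3-cycle.

Let $\mathcal C$ be the path that follows $W^-$ from $p_-$ to $W^-(J)$, then a horizontal segment $L$ to the graph of $\chi$, then $W^+$ to $p_+$. By the previous paragraph, $\int_{G\mathcal C-\mathcal C}\lambda=0$. After cancellation, $G\mathcal C-\mathcal C$ is a closed loop made of $W^-([J,J+1])$, $G(L)$, an arc of the graph, and $L$. The integral of $(x-\chi(y))\,dy$ over this loop is therefore also zero.

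This form vanishes on $L$ and on the graph. The segment $L$ has length $O(\varepsilon^{-2}\|\Theta\|)$, and $G(L)$ ends on the graph. So $G(L)$ contributes $O(\varepsilon^{-4}\|\Theta\|^2)$. On the unstable arc, (8) and the definition of $F$ show that the form equals $-\Theta(\tau)(1+O(e^{-cJ}))\,d\tau$. This proves (10).

### 4.5 Parts 2 and 3

Suppose $\hat\theta_m\ne0$, and take $m_*=m$. By part 1, $|a_m|\ge\mathrm{const}\cdot\varepsilon^ke^{-2\pi^2m/\varepsilon}$ for some $k$.

By (9) and (10), on $|\operatorname{Im}\tau|\le1$ the function $\Theta/\|\Theta\|$ is within $o(1)$ of a real trigonometric polynomial of degree at most $m$, with mean zero and norm one. These polynomials form a compact set. Each changes sign and has at most $2m$ zeros per period, counted with multiplicity. By Hurwitz's theorem, the same holds for $\Theta$ on $\mathbb R$ when $\varepsilon$ is small. This is part 3.

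If $m=1$, the same estimates give
$$\Theta=2|a_1|\big(\cos(2\pi\tau-\arg a_1)+O(e^{-cJ})\big)\qquad(|\operatorname{Im}\tau|\le1).$$
So there are exactly two real zeros per period, and $\Theta'=\pm4\pi|a_1|(1+O(e^{-cJ}))$ at them. Part 2 now follows from part 1. ∎

## 5. The resonant map

In this section $\varepsilon=0$. The series $\hat Z(t)=\hat K(1/t,0)=\sum_{k\geq1}z_kt^{-k}$ solves $\hat Z(t+1)=G(\hat Z(t))$.

A formal solution with $z_1\ne0$ is unique up to translation of $t$ and the action of $g_0$. Indeed, $X_h(z_1)=-z_1$ has three non-zero solutions, which $Dg_0(0)$ permutes. For $k\geq2$, the vector $(k+DX_h(z_1))z_k$ is determined by the earlier coefficients. Since $DX_h(z_1)$ has eigenvalues $\pm2$, the only freedom is at $k=2$, and it corresponds to translation.

**Lemma 6.** *For large $\Lambda$, there are unique holomorphic solutions $Z^\pm$ on $\{|t|>\Lambda,\ |\arg(\pm t)|<3\pi/4\}$ with asymptotic expansion $\hat Z$. They are real-analytic, and $Z^\pm(t)\simeq V_J(t)$ for $|t|\ge J/2$.*

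*Proof.* We treat $Z^-$. In the sector, $|t-j|\ge(|t|+j)/3\ge(J+j)/6$ for $j\geq0$. By (3), the points $v_j=V_{J+j}(t-j)$ satisfy $|v_j|\le7/(J+j)$, and $G(v_{j+1})\simeq v_j$ at scale $J+j$.

On $|z|\le8/(J+j)$ we have $\|DG\|\le1+C/(J+j)$. So errors grow by at most a constant times $((J+i)/(J+j))^C$ from index $i$ down to index $j$. By induction, $G^{n-j}(v_n)\simeq v_j$ at scale $J+j$, uniformly in $n\geq j$, and $G^n(v_n)$ converges uniformly. Call the limit $Z^-(t)$.

The same polynomial bound shows that the limit is unchanged if $v_n$ is altered by a quantity smaller than every power of $1/n$. This gives independence of $J$, the difference equation and uniqueness. Taking $J=\lfloor2|t|\rfloor$ gives the asymptotic expansion. ∎

**Proposition 7.** *Put $\delta=Z^+-Z^-$. Let $Y=-\operatorname{Im}t\to+\infty$, with $\operatorname{Re}t$ bounded.*

1. *$\delta=O(Y^2e^{-2\pi Y})$, and $e^{2\pi it}\omega(\delta,\dot Z^-)\to\theta_{1,0}$. Thus $\theta=\theta_{1,0}$.*
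2. *If $\theta=0$, then $\delta=O(Y^{-2}e^{-2\pi Y})$.*
3. *If $\theta_{m,0}=0$ for all $m$, then $Z^-(t)=Z^+(t+\psi(t))$ with $\psi\to0$.*

*Proof.* The second component of $Z^+$ is $y^+(s)=1/s+O(s^{-3})$. For large $s$ with $|\arg s|\le2\pi/3$, introduce the coordinates
$$\Psi(s,E)=Z^+(s)-\big(E/\dot y^+(s),\,0\big),\qquad\Psi^*\omega=ds\wedge dE.$$
In these coordinates $G$ preserves area and sends $(s,0)$ to $(s+1,0)$. By (1), for $|E|\le|s|^{-4}$ it sends $(s,E)$ to $(s+1+O(|s|^{-1}),\,O(|s|^{-4}))$. Cauchy's inequalities in $E$ therefore give
$$(s,E)\mapsto\big(s+1+O(|s|^3|E|),\ E+O(|s|^4|E|^2)\big).\tag{11}$$

By Lemma 6, $Z^-(t)=\Psi(t+\psi(t),E(t))$ with $\psi,E=O(e^{-cY})$. By (11),
$$E(t+1)=e^{r(t)}E(t),\qquad r=O(Y^4|E|),\qquad\psi(t+1)-\psi(t)=O(Y^3|E|).$$
Lemma 5 gives $E=e^\ell P$, where $\ell\to0$ and $P$ is periodic. Since $P\to0$,
$$P=\sum_{m\ge1}P_me^{-2\pi imt}.$$
In particular $E=O(e^{-2\pi Y})$.

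Apply Lemma 5 to the equation for $\psi$, and note that a periodic function tending to zero is $O(e^{-2\pi Y})$. This gives $\psi=O(Y^4e^{-2\pi Y})$. If $P_1=0$, then $E=O(e^{-4\pi Y})$, and the same argument gives $\psi=O(e^{-2\pi Y})$.

Up to terms of size $O(Y^Ne^{-4\pi Y})$,
$$\delta=-\psi\dot Z^++(E/\dot y^+,0),\qquad\omega(\delta,\dot Z^-)=E.$$
This proves both bounds on $\delta$, and shows that $\theta=P_1$.

It remains to compare $P_m$ with $\theta_{m,0}$. Let $t$ lie on the segment defining $T_{m,J}$. By Lemmas 2 and 6, $\Theta_J(t,0)\simeq H_J(G^J(Z^-(t)))$. By (11),
$$G^J(Z^-(t))=\Psi\big(t+J+o(1),\ E(t)(1+o(1))\big).$$
Near this point, $H_J(\Psi(s,0))\simeq0$ and $\partial_E(H_J\circ\Psi)=-\partial_xH_J/\dot y^+=1+o(1)$. Hence
$$\Theta_J(t,0)=E(t)(1+o(1))+O(e^{-cJ}).$$
It follows that $\theta_{m,0}=P_m$ whenever $P_j=0$ for all $1\leq j<m$. The case $m=1$ completes part 1. If all $\theta_{m,0}$ vanish, induction gives $E\equiv0$, which is part 3. ∎

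**Proof of Theorem D.** Suppose that all $\theta_{m,0}$ vanish. The curves $Z^\pm$ are graphs $x=\chi^\pm(y)=O(y^2)$ over small sectors $|\arg(\pm y)|<2\pi/3$. By Proposition 7(3) and reality, the graphs agree on both overlaps. By the removable singularity theorem, they form a non-singular holomorphic invariant curve through $0$. On this curve $G$ acts as $y\mapsto y-y^2+\cdots$.

Let $\mathcal S$ be the connected component of this germ in the space of germs of non-singular holomorphic curves in $\mathbb C^2$. It is a Riemann surface, Hausdorff by the identity theorem, and it is holomorphically immersed in $\mathbb C^2$. Its universal cover is therefore not the sphere, so it is the plane or the disc.

Since $G$ is an automorphism of $\mathbb C^2$, it induces an automorphism of $\mathcal S$ that fixes our germ with derivative 1. Lift it to the universal cover so that it has a fixed point over this germ. An automorphism of the plane or the disc with a fixed point of derivative 1 is the identity. This contradicts $y\mapsto y-y^2+\cdots$. ∎

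## 6. Proof of Theorem B

Use the coordinates of §2.1 at $\varepsilon=0$. They differ by a diagonal scaling from coordinates in which $Dg_0(0)$ is a rotation. Hence
$$y(Z^\pm)=\frac1t+O(t^{-3}),\qquad y(g_0^{-j}Z^\pm)=-\frac1{2t}+O(t^{-2})\quad(j=1,2).\tag{12}$$

Every resonant map has a generic unfolding $g_\mu$, obtained by composing with rotations. The estimates of §§2–3, Lemma 6 and Proposition 7(1) are locally uniform in the family. Once the form (1) is reached, they do not use reality. So they apply to $S_s\circ g_\mu$ for small complex $s$. All objects are holomorphic in $s$, and the limit defining $\theta$ can be differentiated in $s$.

### The derivative of θ

Put $\xi^\pm=\partial_{s_1}Z^\pm|_{s=0}$. For large $n$, the 2-jet of $\hat K$ does not depend on $s$, so $\xi^\pm=O(t^{-3})$. At $s=0$,
$$\partial_{s_1}G=X_Q\circ G,\qquad Q=\sum_{j=0}^2(y\circ g_0^{-j})^n.$$
Put $Q^\pm=Q\circ Z^\pm$. Differentiating the equation for $Z^\pm$ gives
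$$\omega(\xi^\pm,\dot Z^\pm)(t+1)-\omega(\xi^\pm,\dot Z^\pm)(t)=\dot Q^\pm(t+1).$$
Also,
$$\partial_{s_1}\omega(\delta,\dot Z^-)=\omega(\xi^+,\dot Z^+)-\omega(\xi^-,\dot Z^-)-\omega(\xi^+,\dot\delta)+\omega(\delta,\dot\xi^-).$$
The last two terms are $o(e^{-2\pi Y})$ by Proposition 7(1). Therefore
$$\partial_{s_1}\theta=-\lim_{Y\to\infty}e^{2\pi it}\Big(\sum_{j\le0}\dot Q^-(t+j)+\sum_{j\ge1}\dot Q^+(t+j)\Big).$$
Average over $t\in[-1-iY,-iY]$ and integrate by parts. We get $\partial_{s_1}\theta=2\pi i\,I(\infty)$, where
$$I(Y)=\int_{-\infty-iY}^{-iY}e^{2\pi it}Q^-\,dt+\int_{-iY}^{\infty-iY}e^{2\pi it}Q^+\,dt.$$
The boundary term tends to zero because, by (12) and Proposition 7(1),
$$|I'(Y)|=e^{2\pi Y}|Q^+-Q^-|(-iY)\le Cn(2/Y)^{n-1}Y^2\qquad(Y\geq Y_0).\tag{13}$$
Here $C$ and $Y_0$ do not depend on $n$.

### Large $n$

Take $Y_n=n/(2\pi)$. On the line $\operatorname{Im}t=-Y_n$, (12) gives $Q^\pm=t^{-n}(1+O(1/n))$. On the same line,
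$$I_n:=\int e^{2\pi it}t^{-n}dt=\frac{(2\pi i)^n}{(n-1)!}.$$
By Stirling's formula, $|I_n|\asymp\sqrt n\,e^nY_n^{-n}$. Consequently
$$\int|e^{2\pi it}t^{-n}|\,|dt|=e^nY_n^{1-n}\int_{\mathbb R}(1+u^2)^{-n/2}du=O(|I_n|),$$
and so $I(Y_n)=I_n(1+O(1/n))$. By (13), $I(\infty)-I(Y_n)=O(2^nY_n^{4-n})$, which is exponentially small relative to $I_n$. Thus
$$\partial_{s_1}\theta=\frac{(2\pi i)^{n+1}}{(n-1)!}\big(1+O(1/n)\big).$$

The same formula with $n+1$ in place of $n$ gives $\partial_{s_2}\theta$. The ratio $\partial_{s_2}\theta/\partial_{s_1}\theta=\frac{2\pi i}n(1+O(1/n))$ is not real for large $n$. This proves part 1.

Density in part 2 follows from part 1. Openness holds because, by (6), $\theta$ is a locally uniform limit of the quantities $T_{1,J}(0)$, each of which is continuous in the map.

For part 3, normalise each family $S_s\circ g_\mu$ as in §2.1. Call the result $g_{\varepsilon,s}$, and its first series $\hat\theta_1(\varepsilon;s)$. Substitute
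$$s(\varepsilon)=\sum_{j\le k}\sigma_j\varepsilon^j,\qquad\sigma_j\in\mathbb R^2\ \text{small}.$$
The series $\hat H,\hat K$ of the family $g_{\varepsilon,s(\varepsilon)}$ are obtained by the same substitution. Truncating before or after substituting gives bounded functions with the same $\lfloor\gamma J\rfloor$-jet, so their difference is $\simeq0$. By Lemma 2, the same holds for the corresponding functions $\Theta_J$.

Hence the first series of the new family is $\hat\theta_1(\varepsilon;s(\varepsilon))$. Its $j$-th coefficient depends only on $\sigma_0,\dots,\sigma_j$, and its derivative in $\sigma_j$ at $\sigma=0$ is $D_s\theta$. By part 1, the Jacobian is block triangular with invertible diagonal blocks. ∎

## 7. Proof of Theorem C

Orbits of $g_0$ are sequences with $x_{j-1}+x_j+x_{j+1}=f(x_j)$. They satisfy
$$x_{j+3}-x_j=f(x_{j+2})-f(x_{j+1}).$$
The quadratic part of $G-\mathrm{id}$ is therefore $(u^2+2uv,\,-2uv-v^2)$, and $g_0$ is a resonant map.

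After applying a power of $g_0$, we have $\hat Z=(u_0,u_+)$ with $u_0=O(t^{-2})$ and $u_+=t^{-1}+O(t^{-2})$. Put $u_-=f(u_0)-u_0-u_+$. Then
$$\dots,\ u_-(t),\ u_0(t),\ u_+(t),\ u_-(t+1),\ u_0(t+1),\ \dots$$
is a formal orbit, so
$$\begin{aligned}u_+(t)-u_+(t-1)&=f(u_0(t))-f(u_-(t)),\\u_0(t+1)-u_0(t)&=f(u_-(t+1))-f(u_+(t)).\end{aligned}\tag{14}$$

Translate $t$ by a real number so that $u_+$ and $u_-$ have the same coefficient of $t^{-2}$. Reversing the orbit and replacing $t$ by $-t$ gives another formal solution with the same normalisation. By uniqueness, $u_-(t)=u_+(-t)$ and $u_0$ is even. The $t^{-3}$ terms of the first equation in (14) now give
$$u_+=\frac1t-\frac1{4t^2}+\cdots,\qquad u_0=\frac1{2t^2}+\cdots.\tag{15}$$

**Assume that $\theta=0$.** We derive a contradiction in three steps.

### Step 1: the Borel transforms are continuous up to $2\pi$

By Proposition 7(2) and reality, $\delta=O(|t|^{-2}e^{-2\pi|t|})$ at both ends of the imaginary axis. This bound is unaffected by the power of $g_0$ and the translation made above.

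Let $Z=Z^\pm$ on $\pm\operatorname{Re}t>0$. The coefficients of $\hat Z$ are
$$z_k=\lim_{R\to\infty}\frac1{2\pi i}\oint_{|t|=R}t^{k-1}Z\,dt.$$
Cauchy's theorem in the two half-annuli gives, for a large fixed $\Lambda$ and $k\geq3$,
$$|z_k|\le C\Lambda^k+C\int_\Lambda^\infty Y^{k-3}e^{-2\pi Y}dY=O\big((k-3)!\,(2\pi)^{-k}\big).$$

Define the Borel transform by $\mathcal B(t^{-k})=(-i)^k\xi^{k-1}/(k-1)!$. By the last bound, the power series
$$\alpha=-\mathcal Bu_0,\qquad\beta=i\,\mathcal Bu_+$$
converge uniformly on $|\xi|\le2\pi$. For real $\xi$, the function $\alpha$ is real and $\mathcal Bu_-=i\bar\beta$. By (15),
$$\alpha=\xi/2+O(\xi^3),\qquad\beta=1+i\xi/4+O(\xi^2).\tag{16}$$

### Step 2: the convolution equations

The transform $\mathcal B$ takes the shift $t\mapsto t+1$ to multiplication by $e^{i\xi}$. It takes products to convolutions $(\phi_1*\phi_2)(\xi)=\int_0^\xi\phi_1(\eta)\phi_2(\xi-\eta)\,d\eta$. Put
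$$f_*(\phi)=\phi*\phi+\sum_{k\ge1}f_k\,\phi^{*(4k+2)}.$$
For continuous $\phi$ this converges uniformly, because $|\phi^{*j}(\xi)|\le\|\phi\|_\infty^j|\xi|^{j-1}/(j-1)!$.

Since $f(-v)=f(v)$ and $f(\pm iv)=-f(v)$, the equations (14) become
$$2\sin(\xi/2)\,\beta=e^{i\xi/2}\,\overline{f_*(\beta)}+e^{i\xi/2}f_*(\alpha),\tag{17}$$
$$\sin(\xi/2)\,\alpha=\operatorname{Im}\big(e^{i\xi/2}\,\overline{f_*(\beta)}\big).\tag{18}$$
By Step 1, they hold on the closed interval $0\le\xi\le2\pi$.

### Step 3: an invariant family of sectors

For $0<\xi\le2\pi$ let
$$\Sigma_\xi=\{w\ne0:\ 0<\arg w<\xi/2\}.$$
This is an open convex cone. It is preserved by $w\mapsto e^{i\xi/2}\bar w$, and $\Sigma_\xi\Sigma_\eta\subset\Sigma_{\xi+\eta}$ when $\xi+\eta\le2\pi$.

By (16), the conditions
$$\beta(\xi)\in\Sigma_\xi,\qquad\alpha(\xi)>0\tag{19}$$
hold for small $\xi>0$. Let $\xi_*\le2\pi$ be maximal such that they hold on $(0,\xi_*)$.

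Each convolution power of $\beta$ at $\xi_*$ is an integral of products that lie in $\Sigma_{\xi_*}$. Each convolution power of $\alpha$ at $\xi_*$ is positive. Since all $f_k\ge0$,
$$f_*(\beta)(\xi_*)\in\Sigma_{\xi_*},\qquad f_*(\alpha)(\xi_*)>0.\tag{20}$$

Suppose $\xi_*<2\pi$, so that $\sin(\xi_*/2)>0$. At $\xi_*$, the first term on the right of (17) lies in $\Sigma_{\xi_*}$, and the second lies on its boundary. Hence $\beta(\xi_*)\in\Sigma_{\xi_*}$. By (18), $\alpha(\xi_*)>0$. The conditions (19) are open, so this contradicts maximality.

Thus $\xi_*=2\pi$. Then (18) gives $\operatorname{Im}f_*(\beta)(2\pi)=0$, while (20) puts $f_*(\beta)(2\pi)$ in the open upper half-plane. This contradiction proves $\theta\ne0$. ∎
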